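# Optimal power types for renormings with Rolewicz's property (β)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<q<\infty$. Let $X$ be a reflexive Banach space with an equivalent asymptotically uniformly smooth norm of power type $p$ and an equivalent asymptotically uniformly convex norm of power type $q$. We show that one equivalent norm has both power types. We then determine the best power type of property $(\beta)$ that these hypotheses guarantee under renorming. It is $q$ for separable spaces and $p(q-1)/(p-1)$ for arbitrary spaces.

## 1. Introduction

Banach spaces are real and infinite-dimensional, and $p'$ is the exponent conjugate to $p$. With $E$ ranging over the closed subspaces of finite codimension, put
$$\bar\rho(t)=\sup_{\|x\|=1}\inf_E\sup_{v\in S_E}\|x+tv\|-1,\qquad 
\bar\delta(t)=\inf_{\|x\|=1}\sup_E\inf_{v\in S_E}\|x+tv\|-1 .$$
A norm is *$p$-AUS* if $\bar\rho(t)\le Ct^p$, and *$q$-AUC* if $\bar\delta(t)\ge ct^q$, for $0<t\le1$. It has *property $(\beta_r)$*, that is, $(\beta)$ with power type $r$, if there is $c>0$ with the following property: for every $x$ in the unit ball and every $t$-separated sequence $(y_m)$ in the unit ball, some $m$ satisfies $\|(x+y_m)/2\|\le 1-ct^r$.

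For $1<p\le q<\infty$, let $\mathcal R(p,q)$ be the class of reflexive spaces that have an equivalent $p$-AUS norm and an equivalent $q$-AUC norm.

### Previous results

The main theorem of Dilworth, Kutzarova, Lancien and Randrianarivony [DKLR, Theorem 4.2] shows, among other things, that the following are equivalent for a reflexive space $X$:

- $Sz(X)\le\omega$ and $Sz(X^*)\le\omega$;
- $X\in\mathcal R(p,q)$ for some $p,q$;
- $X$ has an equivalent norm that is both AUS and AUC with power types;
- $X$ has an equivalent $(\beta_r)$ norm for some $r$.

For $X\in\mathcal R(p,q)$, their proof gives a norm that is $p$-AUS and $4q$-AUC. By an estimate of [DKRRZ], this yields $r=p(4q-1)/(p-1)$. They ask whether both power types can be preserved [DKLR, Remark 4.4].

For separable $X$, preservation of both power types is implicit in the embedding theorem of Odell and Schlumprecht, combined with renormings due to Prus and to Johnson, Lindenstrauss, Preiss and Schechtman (see [OS, §2] and [JLPS]). This gives $r=p(q-1)/(p-1)$ in the separable case. To my knowledge these are the best general exponents previously available. See [BL] for a recent account of the subject.

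The analogous simultaneous renorming problem for uniform convexity and smoothness was recently solved by Fang, Hu, Bao and Liu [FHBL]. Their proof translates a fixed martingale in an arbitrary direction. This step has no direct asymptotic counterpart, because the admissible directions depend on the base point.

### New results

**Theorem A.** *Let $1<p<q<\infty$. Every $X\in\mathcal R(p,q)$, of any density, has an equivalent norm that is simultaneously $p$-AUS and $q$-AUC. This norm has $(\beta_r)$ for $r=p(q-1)/(p-1)$.*

**Theorem B.** *Let $1<p\le q<\infty$. Every separable $X\in\mathcal R(p,q)$ has an equivalent norm that is $p$-AUS, is $q$-AUC, and has $(\beta_q)$.*

**Theorem C.** *Let $1<p<q<\infty$ and $1<r<p(q-1)/(p-1)$. There is a space $X\in\mathcal R(p,q)$ of density $\aleph_\omega$ with no equivalent $(\beta_r)$ norm.*

Thus the exponent $r$ in Theorem A is optimal. So is the exponent in Theorem B, by part (i) of the following corollary.

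**Corollary D.** *Let $1<q<\infty$.*

*(i) A separable space $X$ has an equivalent $(\beta_q)$ norm if and only if it is reflexive, $Sz(X)\le\omega$, and it has an equivalent $q$-AUC norm.*

*(ii) For every $r\in(q,\infty)$ there is a space with no equivalent $(\beta_r)$ norm, all of whose separable subspaces have equivalent $(\beta_q)$ norms. This space is umbel $q$-convex.*

Baudier and Gartland ask whether an umbel $q$-convex Banach space has an equivalent $(\beta_r)$ norm for every $r>q$ [BG, Problem 2]. Part (ii) gives a negative answer.

Two questions are not settled here: the separable version of their problem, and the nonseparable endpoint $p=q$ of Theorem A. At that endpoint, Theorem A applies with $q+\varepsilon$ in place of $q$, for every $\varepsilon>0$.

Theorem A is proved by a fixed-point version of Asplund averaging [A]. Theorem B uses an extremal-function renorming in the spirit of Pisier [P]. Theorem C combines random compositions of Day-type norms, a Tsirelson-type recursion, and Kuratowski's characterization of the alephs [K].

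## 2. Quoted results

**(F1)** A norm on a reflexive space is $p$-AUS if and only if its dual norm is $p'$-AUC [DKLR, Proposition 2.1 and Corollary 2.3].

**(F2)** A norm on a reflexive space that is $p$-AUS and $q$-AUC has $(\beta_r)$ for $r=p(q-1)/(p-1)$ [DKRRZ, Theorem 5.2]. See also [DKLR, Theorem 4.1] and [BL, Theorem 5.6.5].

**(F3)** Let $X$ be separable and reflexive, and let $1<p\le q<\infty$. Suppose that every normalized weakly null tree in $X$ has a branch with an upper $\ell_p$ estimate and a branch with a lower $\ell_q$ estimate, with uniform constants. Then $X$ embeds isomorphically into a reflexive space $Z$ with a finite-dimensional decomposition (FDD) whose block sequences satisfy uniform upper $\ell_p$ and lower $\ell_q$ estimates [OS, Theorem 1.7]. The dual FDD satisfies upper $\ell_{q'}$ and lower $\ell_{p'}$ estimates (Prus; see [OS, §2]).

It is standard that every separable $X\in\mathcal R(p,q)$ satisfies the hypothesis of (F3). Indeed, for a $p$-AUS norm $M$, a $q$-AUC norm $N$ and a normalized weakly null sequence $(v_m)$,
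$$\limsup_m M(x+tv_m)^p\le M(x)^p+C|t|^p,\qquad \liminf_m N(x+tv_m)^q\ge N(x)^q+c|t|^q .$$
These bounds hold uniformly for $(x,t)$ in a compact set. The branches can therefore be chosen inductively, with summable errors.

## 3. Proof of Theorem A

Let $M$ be a $p$-AUS norm and $N$ a $q$-AUC norm on $(X,\|\cdot\|)$. Choose $L\ge1$ so that both belong to the set $\mathcal N$ of norms $F$ satisfying $L^{-1}\|\cdot\|\le F\le L\|\cdot\|$. The set $\mathcal N$ is complete for the metric
$$\operatorname{dist}(F,G)=\sup_{x\ne0}|\log F(x)-\log G(x)| .$$
Duality $F\mapsto F^*$ is an isometry onto the corresponding set of norms on $X^*$.

For $A,F\in\mathcal N$ and $0<\lambda<1$, define two members of $\mathcal N$ by
$$A+_\lambda F=(1-\lambda)A+\lambda F,\qquad A\,\square_\lambda F=(A^*+_\lambda F^*)^* .$$
Both operations are strict contractions in $F$. Indeed, when $e^u\le L^2A(x)$, the derivative of $u\mapsto\log((1-\lambda)A(x)+\lambda e^u)$ is at most $\lambda L^2/(1-\lambda+\lambda L^2)<1$.

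Let $S_p(F)\in[0,\infty]$ be the least constant $S$ such that
$$\inf_E\ \sup_{v\in E,\ \|v\|\le t}F(x+v)\le F(x)+S\,t^p\|x\|^{1-p}\qquad(x\ne0,\ t>0).$$
Then $F$ is $p$-AUS if and only if $S_p(F)<\infty$. The function $S_p$ is lower semicontinuous on $\mathcal N$, since convergence in $\mathcal N$ is uniform on bounded sets.

**Lemma 1.** *For any exponent $p>1$,*
$$S_p(A+_\lambda F)\le S_p(A)+\lambda S_p(F),\qquad S_p(A\,\square_\lambda F)\le L^{2p}\lambda^{1-p}S_p(F).$$

*Proof.* The first inequality follows by intersecting two subspaces of finite codimension.

For the second, let $G=A\,\square_\lambda F$. By reflexivity, its unit ball is $(1-\lambda)B_A+\lambda B_F$. Let $G(x)=1$ and write $x=(1-\lambda)z+\lambda y$ with $z\in B_A$ and $y\in B_F$. Since $x$ is not interior to $B_G$, we have $F(y)=1$. Hence $\|y\|\ge L^{-1}\ge L^{-2}\|x\|$.

Every vector $y'$ belongs to $B_F+(F(y')-1)_+B_F$, and $G\le L^2F$. Taking $y'=y+v/\lambda$ gives
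$$G(x+v)\le1+\lambda L^2\big(F(y+v/\lambda)-1\big)_+ .$$
Consequently
$$\inf_E\sup_{v\in E,\ \|v\|\le t}G(x+v)\le 1+\lambda L^2S_p(F)(t/\lambda)^p\|y\|^{1-p}\le1+L^{2p}\lambda^{1-p}S_p(F)\,t^p\|x\|^{1-p}.$$
Homogeneity completes the proof. ∎

Choose $m$ with $p-1<m<q-1$. For small $\varepsilon>0$, put $w=\varepsilon^m$ and
$$\Theta F=M+_w(N\,\square_\varepsilon F),\qquad\text{so that}\qquad(\Theta F)^*=M^*\,\square_w(N^*+_\varepsilon F^*).$$
Lemma 1, applied in $X$ and in $X^*$, gives
$$S_p(\Theta F)\le S_p(M)+L^{2p}\varepsilon^{m-(p-1)}S_p(F),$$
$$S_{q'}((\Theta F)^*)\le L^{2q'}w^{1-q'}S_{q'}(N^*)+L^{2q'}\varepsilon^{1-m/(q-1)}S_{q'}(F^*).$$
Fix $\varepsilon$ so small that the coefficients of $S_p(F)$ and $S_{q'}(F^*)$ are at most $1/2$. Since $S_p(M)$ and, by (F1), $S_{q'}(N^*)$ are finite,
$$\sup_kS_p(\Theta^kM)<\infty,\qquad \sup_kS_{q'}((\Theta^kN)^*)<\infty .$$

The map $\Theta$ is a strict contraction of $\mathcal N$. Hence $\Theta^kM$ and $\Theta^kN$ converge to the same norm $F$. By lower semicontinuity, $F$ is $p$-AUS and $F^*$ is $q'$-AUS. Theorem A now follows from (F1) and (F2). ∎

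## 4. Proof of Theorem B

The three required properties pass to subspaces, so it suffices to renorm the space $Z$ of (F3). Put $Y=Z^*$, $a=q'$ and $b=p'$, so that $a\le b$. There is $C$ such that vectors $y_i\in Y$ supported on pairwise disjoint intervals of the FDD satisfy
$$C^{-1}\Big(\sum\|y_i\|^b\Big)^{1/b}\le\Big\|\sum y_i\Big\|\le C\Big(\sum\|y_i\|^a\Big)^{1/a}. \tag{1}$$
In both $Z$ and $Y$, let $P_I$ be the FDD projection onto an interval $I\subset\mathbb N$. Put $P_n=P_{[1,n]}$ and $Q_n=\mathrm{Id}-P_n$, with $P_0=0$ and $P_\infty=\mathrm{Id}$.

### 4.1. A random process

A *strategy* has a finite number $\ell\ge0$ of steps, and an independent fair coin is tossed at each step. At step $k$, as a function of the first $k-1$ coins only, the strategy chooses one of the following:

- a *cut* at some $n_k\in\{0,1,\dots,\infty\}$;
- a *bet* at some finite $n_k$, with a vector $g_k\in Q_{n_k}Y$. The $k$-th coin decides whether the bet is won or lost.

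Won bets are called *additions*. Cuts and lost bets are called *deletions*. Given a starting vector $h_0=h\in Y$, define
$$\begin{array}{llll}
h_k=h_{k-1}+g_k,& f_k=g_k,& d_k=0&\text{at an addition},\\
h_k=P_{n_k}h_{k-1},& f_k=0,& d_k=Q_{n_k}h_{k-1}&\text{at a deletion}.
\end{array}$$
Put $d_{\ell+1}=h_\ell$ and
$$W=\Big(\sum_{k=1}^{\ell+1}\|d_k\|^b\Big)^{1/b},\qquad J=\sum_{k=1}^{\ell}\|f_k\|^a .$$
A cut at $\infty$ changes nothing, so strategies can be padded to a common length.

**Lemma 2.** *There is $K\ge1$ such that $\mathbb EW^a\le K(\|h\|^a+\mathbb EJ)$ for every $h$ and every strategy.*

*Proof.* Regard time $0$ as an addition with $n_0=0$ and $f_0=h$. Regard time $\ell+1$ as a deletion with $n_{\ell+1}=0$. Say that step $k$ *touches* $m\in\mathbb N$ if $m>n_k$.

Fix an outcome of the coins. For an addition $i$, a deletion $k>i$ and $j\ge0$, let $I_{ikj}$ be the set of $m$ that are touched

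- by both $i$ and $k$,
- by no deletion strictly between $i$ and $k$, and
- by exactly $j$ additions strictly between $i$ and $k$.

For all other pairs $i,k$, let $I_{ikj}=\emptyset$.

Each of the three conditions defines an interval, so $I_{ikj}$ is an interval. For fixed $i,j$, these intervals are disjoint as $k$ varies. For fixed $k,j$, they are disjoint as $i$ varies, because $i$ is the $(j+1)$-st most recent addition touching $m$ before time $k$. Comparing coordinates gives
$$d_k=\sum_{j}\sum_iP_{I_{ikj}}f_i .$$
Hence $W\le\sum_jW_j$, where $W_j=(\sum_k\|\sum_iP_{I_{ikj}}f_i\|^b)^{1/b}$. By (1) and Minkowski's inequality in $\ell_{b/a}$,
$$W_j^a\le C^a\sum_i\Big(\sum_k\|P_{I_{ikj}}f_i\|^b\Big)^{a/b}. \tag{2}$$

For $f\in Y$, define a measure $\mu_f$ on $\mathbb N$ by letting $\mu_f([1,n])$ be the maximum of $\sum_I\|P_If\|^b$ over all partitions of $[1,n]$ into intervals. Appending an interval to a partition shows that $\mu_f$ is nonnegative and that $\|P_If\|^b\le\mu_f(I)$ for every interval $I$. By (1), $\mu_f(\mathbb N)\le C^b\|f\|^b$.

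Condition on the first $i$ coins, which determine $f_i$. If $m\in\bigcup_kI_{ikj}$, then at least $j$ bets after time $i$ touch $m$, and the first $j$ of them are all won. Each bet is chosen before its coin is tossed, so this event has conditional probability at most $2^{-j}$. Integrating over $m$ against $\mu_{f_i}$, we find that the conditional expectation of $\sum_k\|P_{I_{ikj}}f_i\|^b$ is at most $2^{-j}C^b\|f_i\|^b$.

By (2) and Jensen's inequality,
$$\mathbb EW_j^a\le C^{2a}2^{-ja/b}(\|h\|^a+\mathbb EJ).$$
Summing the $L_a$ norms over $j$ proves the lemma. ∎

### 4.2. The norm

Define
$$V(h)=\sup_{\text{strategies}}\mathbb E\,(W^a-2KJ).$$
The empty strategy and Lemma 2 give $\|h\|^a\le V(h)\le K\|h\|^a$. For a fixed strategy, $J$ is independent of $h$ and each $d_k$ is affine in $h$. Thus $V$ is convex. Scaling the vectors $g_k$ gives $V(\lambda h)=|\lambda|^aV(h)$. Therefore $H=V^{1/a}$ is an equivalent norm on $Y$. Let $|\cdot|$ be the norm on $Z$ dual to $H$.

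**The norm $|\cdot|$ is $p$-AUS.** Let $f\in P_nY$ and $g\in Q_nY$, with $\|f\|=1$ and $\|g\|\le K$. In computing $V(f)$ we may restrict to strategies of nonnegative value. For these, Lemma 2 gives
$$2K\,\mathbb EJ\le\mathbb EW^a\le K+K\,\mathbb EJ .$$
Hence $\mathbb EW^a\le2K$, and $W^a\le4K$ with probability at least $1/2$.

Start instead from $f+g$, cut at $n$, and then follow such a strategy. This leaves $J$ unchanged and replaces $W^a$ by $(W^b+\|g\|^b)^{a/b}$. On the event $W^a\le4K$, the increase is at least a fixed positive multiple of $\|g\|^b$. Thus
$$V(f+g)\ge V(f)+c\|g\|^b,$$
where $c>0$ depends only on $a,b,K$. Since finitely supported vectors are dense, $H$ is $b$-AUC. By (F1), $|\cdot|$ is $p$-AUS.

**The norm $|\cdot|$ is $q$-AUC.** Begin with a bet, and continue almost optimally after either outcome. This gives
$$V(h)\ge\tfrac12V(P_nh)+\tfrac12V(h+g)-K\|g\|^a\qquad(h\in Y,\ g\in Q_nY). \tag{3}$$
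For $h\in P_nY$, this reads $V(h+g)\le V(h)+2K\|g\|^a$. Hence $H$ is $a$-AUS, and $|\cdot|$ is $q$-AUC.

**The norm $|\cdot|$ has $(\beta_q)$.** The function $U(z)=\sup_h(h(z)-V(h))$ is a positive constant multiple of $|z|^q$. Let $x\in P_nZ$, $y\in Z$, $h\in Y$ and $g\in Q_nY$. By (3),
$$\begin{aligned}
h\Big(\frac{x+y}2\Big)-V(h)&\le\tfrac12\big[(P_nh)(x)-V(P_nh)\big]+\tfrac12\big[(h+g)(y)-V(h+g)\big]-\tfrac12g(y)+K\|g\|^a\\
&\le\tfrac12U(x)+\tfrac12U(y)-\tfrac12g(y)+K\|g\|^a .
\end{aligned}$$
Take the supremum over $h$, and then the infimum over $g\in Q_nY=(P_nZ)^\perp$. We obtain $c_1>0$, independent of $n$, such that
$$\Big|\frac{x+y}2\Big|^q\le\frac{|x|^q+|y|^q}2-c_1\operatorname{dist}_{|\cdot|}(y,P_nZ)^q. \tag{4}$$

Let $(y_m)$ be a $t$-separated sequence in the unit ball of $|\cdot|$. Since $P_nZ$ is finite-dimensional, some $y_m$ is at distance at least $t/3$ from it. So (4) gives
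$$\inf_m\Big|\frac{x+y_m}2\Big|^q\le1-c_1(t/3)^q$$
for every finitely supported $x$ in the unit ball. By density, the same holds for every $x$ in the unit ball. This proves $(\beta_q)$. ∎

## 5. Proof of Theorem C

Put
$$a=q',\qquad b=p',\qquad R=b/a>1,\qquad s=R' .$$
Then $qR=p(q-1)/(p-1)>r$. We may therefore fix a number $\pi$ such that
$$0<\pi<2^{-1/R},\qquad 2\pi^{r/q}>1 .$$
Choose $\eta\in(0,1/2)$ small enough for Lemma 4 below, and small enough that
$$\tau:=\pi^{1/q}(1+\eta)^{-1/a}\quad\text{satisfies}\quad2\tau^r>1. \tag{5}$$
Put $\theta=\eta^2$.

### 5.1. Random finite-dimensional norms

All norms in this subsection are lattice norms on spaces $\mathbb R^S$, with $S$ finite, for which the coordinate vectors have norm one. A set $C\subset S$ *splits* $\Phi$ if
$$\Phi(u)\ge\Phi(1_Cu)+\theta\,\Phi(1_{S\setminus C}u)\qquad(u\in\mathbb R^S).$$
The sets $\emptyset$ and $S$ always split $\Phi$.

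Let $D(u)$ be the maximum of $\sum_j\theta^{j-1}|u(i_j)|$ over all enumerations $(i_j)$ of $S$. Every singleton splits $D$, as one sees by listing that point first. Put
$$d(u)=\min_{i\in S}\|1_{S\setminus\{i\}}u\|_s=(\|u\|_s^s-\|u\|_\infty^s)^{1/s}.$$
The maximum defining $D(u)$ is attained by listing the coordinates in decreasing order of modulus. Hence
$$D(u)\le\|u\|_\infty+2\theta\,d(u). \tag{6}$$

For norms $\Phi$ on $\mathbb R^S$ and $\Psi$ on $\mathbb R^{S'}$, define a norm on $\mathbb R^{S\times S'}$ by
$$\Phi[\Psi](u)=\Phi\big((\Psi(u_i))_{i\in S}\big),\qquad u_i=u(i,\cdot).$$
We use two rules.

**(a)** If $C$ splits $\Phi$, then $C\times S'$ splits $\Phi[\Psi]$.

**(b)** If $\{i\}$ splits $\Phi$ and $C$ splits $\Psi$, then $\{i\}\times C$ splits $\Phi[\Psi]$.

Rule (a) is immediate. For (b), the hypotheses give
$$\Phi[\Psi](u)\ge\Psi(1_Cu_i)+\theta\Psi(1_{S'\setminus C}u_i)+\theta\,\Phi[\Psi](1_{(S\setminus\{i\})\times S'}u),$$
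and the triangle inequality combines the last two terms.

Fix $n\ge1$. To the dyadic subintervals $I$ of $\{1,\dots,2^n\}$, attach independent variables $\xi_I\in\{0,1\}$ with $\mathbb P(\xi_I=1)=\pi$. Let $\Xi_n$ be the resulting finite probability space. Write $I^-$ and $I^+$ for the left and right halves of $I$. Define a random norm on the functions on $\{0,1\}^I$ by
$$\Phi_I=\begin{cases}D&\text{if }|I|=1\text{ or }\xi_I=0,\\ \Phi_{I^-}[\Phi_{I^+}]&\text{otherwise.}\end{cases}$$
Let $\Phi^\xi$ be the norm associated with the whole interval. It acts on functions on $\Omega_n=\{0,1\}^{2^n}$. Put
$$T(\xi)=\{k:\ \xi_I=1\text{ for every dyadic }I\ni k\},\qquad\text{so that}\qquad\mathbb P(k\in T)=\pi^{n+1}.$$
For a binary word $\sigma$ of length $|\sigma|\le2^n$, the *cylinder* $[\sigma]\subset\Omega_n$ is the set of its extensions.

**Lemma 3.** *If $|\sigma|\in T(\xi)$, then $[\sigma]$ splits $\Phi^\xi$.*

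*Proof.* By (b) and induction, singletons split every $\Phi_I$. Let $k=|\sigma|$. We show, for dyadic $I\ni k$, that any set obtained by fixing the coordinates in $I\cap[1,k]$ splits $\Phi_I$. For $I=\{k\}$, such a set is a singleton. For larger $I$ we have $\xi_I=1$. The claim then follows inductively from (a) if $k\in I^-$, and from (b) if $k\in I^+$. ∎

**Lemma 4.** *If $\eta$ is sufficiently small in terms of $s$ and $\pi$, then for all $n$, $k$ and $u$,*
$$\mathbb E\big[1_{\{k\in T(\xi)\}}\Phi^\xi(u)\big]\le\big(\pi(1+\eta)\big)^{n+1}\|u\|_s .$$

*Proof.* We first prove, by induction on $|I|$, that
$$\|\Phi_I(u)\|_{L_s}\le\|u\|_s+\eta\,d(u). \tag{7}$$
For $|I|=1$, this follows from (6). Let $|I|>1$, normalize $\|u\|_s=1$, and write $d=d(u)\le1$. The implicit constants below depend only on $s$.

Consider the rows $u_i$, $i\in\{0,1\}^{I^-}$. Let row $i_0$ contain a coordinate of $u$ of largest modulus, and put
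$$A=\Big(\sum_{i\ne i_0}\|u_i\|_s^s\Big)^{1/s},\qquad B=d(u_{i_0}).$$
Then $A^s+B^s=d^s$, so $A+B\le2^{1/R}d$.

Let $w_i=\Phi_{I^+}(u_i)$ and $\bar w_i=\|w_i\|_{L_s}$. The induction hypothesis gives
$$\bar w_{i_0}\le\|u_{i_0}\|_s+\eta B,\qquad \bar w_i\le(1+\eta)\|u_i\|_s\quad\text{for all }i.$$
The norm $\Phi_{I^-}$ is independent of $w$. Apply (7) to it conditionally on $w$, and use $d(w)\le\|(w_i)_{i\ne i_0}\|_s$ and Minkowski's inequality. This gives
$$\begin{aligned}
\|\Phi_{I^-}(w)\|_{L_s}&\le\|\bar w\|_s+\eta\|(\bar w_i)_{i\ne i_0}\|_s\\
&\le\big(1+((1+\eta)^s-1)A^s\big)^{1/s}+\eta B+\eta(1+\eta)A\\
&\le1+2^{1/R}\eta d+O(\eta^2d+\eta d^s).
\end{aligned}$$
Therefore
$$\mathbb E\,\Phi_{I^-}[\Phi_{I^+}](u)^s\le1+s2^{1/R}\eta d+O(\eta^2d+\eta d^s).$$
On the other hand, (6) gives $D(u)^s\le1-d^s+O(\eta^2d)$. Averaging over $\xi_I$, we obtain a constant $C_s$ such that
$$\mathbb E\,\Phi_I(u)^s\le1+(\pi2^{1/R}+C_s\eta)\,s\eta d-(1-\pi-C_s\eta)\,d^s .$$
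Take $\eta$ so small that $\pi2^{1/R}+C_s\eta\le1$. Then also $1-\pi-C_s\eta\ge0$, and the right side is at most $1+s\eta d\le(1+\eta d)^s$. This proves (7).

In particular, $\mathbb E\,\Phi_I(u)^s\le(1+\eta)^s\|u\|_s^s$. By Fubini's theorem, bounds of this form multiply when independent random norms are composed.

Conditionally on $k\in T$, the norm $\Phi^\xi$ is a composition of $\Phi_{\{k\}}=D$ with the $n$ norms attached to the siblings of the dyadic intervals containing $k$. These $n$ norms are independent, and the conditioning does not affect their laws. Hence the conditional $L_s$ norm of $\Phi^\xi(u)$ is at most $(1+\eta)^{n+1}\|u\|_s$. The lemma follows. ∎

### 5.2. The space

Let $\Sigma_n$ be the set of binary words of length less than $2^n$, including the empty word. Choose sets $\Lambda_{n,\sigma}$, for $n\ge1$ and $\sigma\in\Sigma_n$, that are pairwise disjoint and disjoint from $\mathbb N$. For each $n$, let their cardinalities be $\aleph_0,\dots,\aleph_{|\Sigma_n|-1}$ in some order. Put $\mathcal A_n=\prod_{\sigma\in\Sigma_n}\Lambda_{n,\sigma}$.

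For $\xi\in\Xi_n$, $\omega\in\Omega_n$ and $\alpha\in\mathcal A_n$, define
$$\Delta(\xi,\omega)=\{\sigma\in\Sigma_n:\ |\sigma|+1\in T(\xi),\ \omega\notin[\sigma0]\},\qquad
\gamma_\alpha(\xi,\omega)=\big(n,\xi,\omega,\alpha|_{\Delta(\xi,\omega)}\big).$$
Let $\Gamma$ be the set of all these quadruples. It has cardinality $\aleph_\omega$.

For a finite set $F\subset\mathbb N\cup\bigcup\Lambda_{n,\sigma}$, let $\Gamma_F$ consist of the quadruples for which $n\in F$ and $\alpha_\sigma\in F$ for every $\sigma\in\Delta(\xi,\omega)$. Each $\Gamma_F$ is finite, and every finite subset of $\Gamma$ lies in some $\Gamma_F$.

On $c_{00}(\Gamma)$, define lattice norms by
$$\|h\|_{(0)}=\sup_{n,\ \alpha\in\mathcal A_n,\ \omega\in\Omega_n}\big(\mathbb E_\xi|h(\gamma_\alpha(\xi,\omega))|^a\big)^{1/a},$$
$$\|h\|_{(j+1)}=\sup_F\big(\|1_{\Gamma_F}h\|_{(j)}^b+\theta^R\|1_{\Gamma\setminus\Gamma_F}h\|_{(j)}^b\big)^{1/b}.$$
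These norms increase with $j$ and are bounded by the $\ell_1$ norm. Let $\|\cdot\|$ be their limit, and let $Y$ be the completion. Then
$$\|h\|^b\ge\|1_{\Gamma_F}h\|^b+\theta^R\|1_{\Gamma\setminus\Gamma_F}h\|^b\quad\text{for every }F, \tag{8}$$
$$\|f+g\|^a\le\|f\|^a+\|g\|^a\quad\text{for disjointly supported }f,g. \tag{9}$$
Inequality (8) follows by passing to the limit. Inequality (9) holds for $\|\cdot\|_{(0)}$, and each step preserves it by Minkowski's inequality in $\ell_R$.

Each $\Gamma_F$ is finite, and the vectors supported on these sets are dense. Thus (8) and (9) show that $Y$ is $b$-AUC and $a$-AUS.

The space $Y$ is reflexive. To see this, consider any countable family of coordinate vectors. It is an unconditional basic sequence, and it is shrinking by (9). Any block sequence bounded below in norm has a subsequence in which each term vanishes on some $\Gamma_F$ containing the supports of all preceding terms. By (8), the partial sums of that subsequence are unbounded. By unconditionality, the basic sequence is therefore boundedly complete. James's theorem shows that every separable subspace of $Y$ is reflexive, and hence so is $Y$.

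Let $X=Y^*$. It has density $\aleph_\omega$, and $X\in\mathcal R(p,q)$ by (F1).

**Lemma 5.** *Fix $n$, $\alpha\in\mathcal A_n$ and $k\in\{1,\dots,2^n\}$. For $G\subset\Xi_n\times\Omega_n$, let $h_G\in Y$ be the indicator of $\gamma_\alpha(G)$. If $k\in T(\xi)$ for every $(\xi,\omega)\in G$, then*
$$\|h_G\|^a\le\big(\pi(1+\eta)\big)^{n+1}.$$

*Proof.* For arbitrary $G$, with sections $G_\xi\subset\Omega_n$, put
$$\nu(G)=\max\{\mathbb E_\xi\Phi^\xi(1_{G_\xi}u):\ u\in\mathbb R^{\Omega_n},\ u\ge0,\ \|u\|_s\le1\}.$$
By Lemma 4, it suffices to prove that $\|h_G\|_{(j)}^a\le\nu(G)$ for all $G$ and $j$.

For $j=0$, note that $h_G(\gamma_{\alpha'}(\xi,\omega))\le1_G(\xi,\omega)$ for every $\alpha'\in\mathcal A_n$. Testing $\nu(G)$ with $u=1_{\{\omega\}}$ gives the claim.

For the induction step, fix $F$ and let $C=\gamma_\alpha^{-1}(\Gamma_F)$. If $n\notin F$, then $C$ is empty. Otherwise
$$C_\xi=\bigcap\big\{[\sigma0]:\ \sigma\in\Sigma_n,\ |\sigma|+1\in T(\xi),\ \alpha_\sigma\notin F\big\}.$$
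Any two cylinders are nested or disjoint. So $C_\xi$ is empty, is all of $\Omega_n$, or is a cylinder whose length lies in $T(\xi)$. By Lemma 3, it splits $\Phi^\xi$.

Let $u$ and $v$ attain $\nu(G\cap C)$ and $\nu(G\setminus C)$, respectively. If $\lambda,\mu\ge0$ and $\lambda^s+\mu^s=1$, then $\|\max(\lambda u,\mu v)\|_s\le1$. Testing with this vector and using the splitting inequality gives
$$\nu(G)\ge\lambda\,\nu(G\cap C)+\mu\theta\,\nu(G\setminus C).$$
Optimize over $\lambda,\mu$ and apply the induction hypothesis. Since $aR=b$,
$$\nu(G)^R\ge\nu(G\cap C)^R+\theta^R\nu(G\setminus C)^R\ge\|1_{\Gamma_F}h_G\|_{(j)}^b+\theta^R\|1_{\Gamma\setminus\Gamma_F}h_G\|_{(j)}^b .$$
Taking the supremum over $F$ completes the induction. ∎

### 5.3. Failure of $(\beta_r)$

Fix $n$. For $\alpha\in\mathcal A_n$ and $\omega\in\Omega_n$, define $z^\alpha_\omega\in B_X$ by
$$z^\alpha_\omega(h)=\mathbb E_\xi\,h(\gamma_\alpha(\xi,\omega)).$$
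For $\sigma\in\Sigma_n$, define recursively $z^\alpha_\sigma=(z^\alpha_{\sigma0}+z^\alpha_{\sigma1})/2$. These vectors have three properties.

1. The vector $z^\alpha_{\sigma0}$ does not depend on the coordinate $\alpha_\sigma$.
2. If $\alpha_\sigma\ne\alpha'_\sigma$, then $\|z^\alpha_{\sigma1}-z^{\alpha'}_{\sigma1}\|\ge\tau^{n+1}$.
3. $\|z^\alpha_\emptyset\|\ge\tau^{n+1}/2$.

Property 1 holds because $\sigma\notin\Delta(\xi,\omega)$ whenever $\omega\in[\sigma0]$.

For property 2, take $G=\{\xi:|\sigma|+1\in T(\xi)\}\times[\sigma1]$, and let $h_G$ be the indicator of $\gamma_\alpha(G)$. Since $\sigma\in\Delta(\xi,\omega)$ on $G$,
$$z^\alpha_{\sigma1}(h_G)=\pi^{n+1},\qquad z^{\alpha'}_{\sigma1}(h_G)=0 .$$
Now apply Lemma 5 and $1-1/a=1/q$. For $\sigma=\emptyset$, the same function satisfies $z^\alpha_\emptyset(h_G)=\pi^{n+1}/2$, which gives property 3.

We need the easy half of Kuratowski's theorem [K]. A *line in direction $i$* in a product is a set obtained by fixing all coordinates except the $i$-th.

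**Lemma 6.** *Let $|\Lambda_i|=\aleph_i$ for $0\le i\le m$. Suppose that each $\mathcal B_i\subset\prod_{j=0}^m\Lambda_j$ meets every line in direction $i$ in a finite set. Then $\mathcal B_0,\dots,\mathcal B_m$ do not cover the product.*

*Proof.* This is clear for $m=0$. For $m\ge1$ we have $|\mathcal B_m|\le\aleph_{m-1}$, so some value of the last coordinate does not occur in $\mathcal B_m$. Fix that value and apply induction. ∎

Suppose that $X$ has an equivalent norm $|\cdot|$ with $(\beta_r)$, with constant $c\in(0,1)$. After scaling, $\kappa\|\cdot\|\le|\cdot|\le\|\cdot\|$ for some $\kappa\in(0,1]$. Put
$$t=\kappa\tau^{n+1},\qquad \ell_k=(1-ct^r)^{2^n-k}\quad(0\le k\le2^n).$$
For $\sigma\in\Sigma_n$, let
$$\mathcal B_\sigma=\big\{\alpha\in\mathcal A_n:\ \max(|z^\alpha_{\sigma0}|,|z^\alpha_{\sigma1}|)\le\ell_{|\sigma|+1},\ \ |z^\alpha_\sigma|>\ell_{|\sigma|}\big\}.$$

The set $\mathcal B_\sigma$ meets every line in direction $\sigma$ in a finite set. Otherwise, take infinitely many of its points on one line, and divide the corresponding vectors by $\ell_{|\sigma|+1}\le1$. By properties 1 and 2, we get a fixed vector and a $t$-separated sequence in the unit ball of $|\cdot|$. All the corresponding midpoints have norm greater than $1-ct^r$, contradicting $(\beta_r)$.

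By Lemma 6, some $\alpha$ belongs to no $\mathcal B_\sigma$. Since $|z^\alpha_\omega|\le1$ for every $\omega\in\Omega_n$, backward induction gives $|z^\alpha_\sigma|\le\ell_{|\sigma|}$ for every $\sigma$. Together with property 3, this yields
$$\frac{\kappa\tau^{n+1}}2\le|z^\alpha_\emptyset|\le(1-ct^r)^{2^n}\le\exp\big(-c\kappa^r\tau^r(2\tau^r)^n\big).$$
By (5), this is false for large $n$. Theorem C is proved. ∎

## 6. Proof of Corollary D

**(i)** If $Sz(X)\le\omega$, then $X$ has an equivalent $p$-AUS norm for some $p>1$, by the theorem of Knaust, Odell and Schlumprecht (see [DKLR, Theorem 2.5]). We may decrease $p$ so that $p\le q$. Sufficiency now follows from Theorem B.

Conversely, a space with $(\beta_q)$ is reflexive and has Szlenk index at most $\omega$ (see [DKLR, §1 and Theorem 4.2]). Its norm is also $q$-AUC, by the following standard argument.

Suppose that $\|x\|=1$ and $\sup_E\inf_{v\in S_E}\|x+tv\|<1+\delta$, with $0<\delta\le1$. Inductively choose unit vectors $v_m$ with $\|x+tv_m\|<1+\delta$ that are annihilated by fixed norming functionals of $x,v_1,\dots,v_{m-1}$. The vectors $(x+tv_m)/(1+\delta)$ are $t/2$-separated. Applying $(\beta_q)$ with the point $x/(1+\delta)$ gives, for some $m$,
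$$1\le\|x+tv_m/2\|\le(1+\delta)\big(1-c(t/2)^q\big).$$
Thus $\delta\ge c(t/2)^q$.

**(ii)** Choose $p\in(1,q)$ with $p(q-1)/(p-1)>r$, and let $X$ be given by Theorem C. By Theorem B, every separable subspace of $X$ has an equivalent $(\beta_q)$ norm. Such a subspace is umbel $q$-convex [BG, §2].

Umbel $q$-convexity asks for a uniform constant in an inequality for maps defined on countable trees. If it failed for $X$, a sequence of maps witnessing the failure would take values in a single separable subspace. Hence $X$ is umbel $q$-convex. ∎
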